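\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cT}{{\mathcal T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Group coloring: the gap between small groups and large groups is superlinear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph which is group colorable by one Abelian group need not be group colorable by a larger one. Langhede and Thomassen introduced the threshold $h(k)$: colorability by one Abelian group of order $k$ forces colorability by all Abelian groups of order at least $h(k)$, and $h(k)$ is minimal with this property. They showed that $h(k)<(2+o(1))k\ln k$, and that $h(k)>(2-o(1))k$ for infinitely many $k$. We prove that $h$ is not linear. For all sufficiently large $k$,
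\begin{align*}
h(k)>\tfrac12\,k\,(\log_2 k)^{1/16}.
\end{align*}
Hence the ratio between the group chromatic number and the weak group chromatic number is unbounded. The examples are simple graphs which are colorable by a cyclic group but not by a much larger elementary Abelian group.

No such gap occurs between cyclic groups: every $\Z_k$-colorable graph is $\Z_r$-colorable for all $r\geq 2k-2$. In particular, every $\Z_3$-colorable graph is $\Z_4$-colorable, which is one half of a conjecture of Langhede and Thomassen.
\end{abstract}

\section{Introduction}

The existence of a proper coloring, or of a nowhere-zero flow, with values in an Abelian group depends only on the order of the group, and a larger group is never worse. Jaeger, Linial, Payan and Tarsi \cite{jlpt} introduced group coloring and group connectivity, in which each edge has its own forbidden value. Here the structure of the group matters. Hu\v{s}ek, Moheln\'ikov\'a and \v{S}\'amal \cite{hms} showed that neither of $\Z_4$-connectivity and $\Z_2^2$-connectivity implies the other. Lai and Mazza \cite{lm} gave infinitely many examples of a graph which is colorable by only one of two groups of the same order.

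Langhede and Thomassen \cite{lt} measured how much the structure can matter. For colorings they considered the smallest number $h(k)$ with the following property: a graph which is $\Gamma$-colorable for one Abelian group $\Gamma$ of order $k$ is $\Gamma'$-colorable whenever $\Gamma'$ is Abelian and $|\Gamma'|\geq h(k)$. They proved that
\begin{align}\label{eq:old}
(2-o(1))k<h(k)<(2+o(1))k\ln k,
\end{align}
the first inequality for infinitely many $k$. The lower bound comes from a parity obstruction on an odd cycle with multiple edges. The upper bound comes from a bound of Kr\'al', Pangr\'ac and Voss \cite{kpv} on the minimum degree of a $\Gamma$-colorable graph.

The bounds in (\ref{eq:old}) leave open whether the choice of group is ever worth more than a constant factor. We prove that it is. For all sufficiently large $k$,
\begin{align}\label{eq:new}
h(k)>\tfrac12\,k\,(\log_2k)^{1/16}.
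\end{align}
So $h(k)/k$ lies between two positive powers of $\ln k$. We do not determine the correct power.

The {\em weak group chromatic number} $\chi_{wg}(G)$, introduced in \cite{lt}, is the smallest order of an Abelian group $\Gamma$ for which $G$ is $\Gamma$-colorable. The {\em group chromatic number} $\chi_g(G)$ is the smallest order from which on all Abelian groups have this property. The examples in \cite{lt} have $\chi_g/\chi_{wg}$ at least $2-o(1)$. Our examples show that this ratio is unbounded, even for simple graphs.

In the last section we show that among cyclic groups a factor $2$ always suffices. This proves the $\Z_4$ case of the conjecture in \cite{lt} that $h(3)=3$. The $\Z_2^2$ case remains open.

Our construction resembles a direct product test. The role of covers as obstructions to such tests, found by Dikstein and Dinur \cite{dd} and by Bafna and Minzer \cite{bm}, guided the construction. So did the use of small configurations to detect the characteristic of a group in network coding \cite{dfz}. No result of these papers is used. The structure of the small group enters only through Lemma~\ref{lem:sum}, which applies the method of Gowers \cite{g} for approximate homomorphisms.

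\section{Group coloring}

Graphs have no loops, and groups are finite and Abelian. The following definition is from \cite{jlpt}.

\begin{definition}
Fix an orientation of a graph $G$, and let $\varphi:E(G)\to\Gamma$. A {\em $\varphi$-coloring} is a function $c:V(G)\to\Gamma$ such that $c(v)-c(u)\neq\varphi(uv)$ whenever $uv$ is an edge directed from $u$ to $v$. The graph is {\em $\Gamma$-colorable} if it has a $\varphi$-coloring for every $\varphi$.
\end{definition}

The choice of orientation is immaterial. For a prime $p$, the {\em $p$-rank} of $\Gamma$ is the number $r$ such that $px=0$ has $p^r$ solutions in $\Gamma$.

We use two standard concentration inequalities. By Chernoff's bounds, a sum $Z$ of independent $\{0,1\}$-variables with mean $\mu$ satisfies $\Pr[Z\leq\mu/2]\leq e^{-\mu/8}$, $\Pr[Z\geq2\mu]\leq e^{-\mu/3}$, and $\Pr[Z\geq t]\leq e^{-t}$ for $t\geq8\mu$. McDiarmid's inequality \cite{mc} concerns a function $Z$ of independent variables which changes by at most $c_j$ when the $j$th variable is changed. It says that $Z$ exceeds its mean by $t$ or more with probability at most $\exp(-2t^2/\sum c_j^2)$.

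We also use two results from additive combinatorics; see \cite{tv} for both. For a finite subset $S$ of an Abelian group, let $\mathcal E(S)$ be the number of solutions of $s_1+s_2=s_3+s_4$ in $S$.

\begin{theorem}[Balog and Szemer\'edi \cite{bs}, Gowers \cite{g}]\label{thm:bsg}
There is an absolute constant $C_0$ such that, if $T\geq2$ and $\mathcal E(S)\geq|S|^3/T$, then $S$ has a subset $S'$ with $|S'|\geq T^{-C_0}|S|$ and $|S'+S'|\leq T^{C_0}|S'|$.
\end{theorem}

\begin{theorem}[Pl\"unnecke]\label{thm:pl}
If $|S+S|\leq T|S|$, then the sum $S+\dots+S$ of $r$ copies of $S$ has at most $T^r|S|$ elements.
\end{theorem}

\section{A lower bound for $h$}

Our main result is the following. Its two parts are proved as Theorems~\ref{thm:not} and~\ref{thm:yes}.

\begin{theorem}\label{thm:main}
Let $p$ be a prime. For every sufficiently large $n$ there is a simple graph $G$ such that

(i) $G$ is not $\Z_p^n$-colorable, and

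(ii) $G$ is $\Gamma$-colorable for every Abelian group $\Gamma$ which has order at least $p^n/n^{1/16}$ and $p$-rank at most $n^{2/3}$.
\end{theorem}

\begin{corollary}
For every sufficiently large $k$ there is a $\Z_k$-colorable simple graph $G$ with $\chi_g(G)>\frac12k(\log_2k)^{1/16}$. In particular, (\ref{eq:new}) holds.
\end{corollary}

\begin{proof}
Take $p=2$, and let $n$ be the largest integer with $2^n/n^{1/16}\leq k$. The graph in Theorem~\ref{thm:main} is $\Z_k$-colorable and not $\Z_2^n$-colorable. By the choice of $n$ we have $2^{n+1}>k(n+1)^{1/16}$. Hence $n+1>\log_2k$ and $2^n>\frac12k(\log_2k)^{1/16}$.
\end{proof}

The next lemma is a robust form of the fact that a homomorphism from $\Z_p^n$ to a group of small $p$-rank has a small image.

\begin{lemma}\label{lem:sum}
For each prime $p$ there is a constant $C$ with the following property. Let $F=\Z_p^n$, $K=|F|$ and $X\geq2$, and let $\Gamma$ be a group in which $px=0$ has at most $X$ solutions. Let $S_1,S_2,S_3\subseteq F\times\Gamma$, where each $S_j$ has at most $X$ elements with any given first coordinate. Then there is a set $B\subseteq\Gamma$ with $|B|\leq X^C$ such that the equation
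\begin{align*}
s_1+s_2+s_3=0,\qquad s_1\in S_1\setminus(F\times B),\quad s_2\in S_2,\quad s_3\in S_3,
\end{align*}
has at most $K^2/X$ solutions.
\end{lemma}

\begin{proof}
Put $C_1=12C_0+2$ and $C=(p+2)C_1+4$. Let $B$ consist of those $a\in\Gamma$ which are the second coordinate of at least $K/X^{C-1}$ elements of $S_1$. Since $|S_j|\leq XK$ for each $j$, we have $|B|\leq X^C$.

Put $S=S_1\setminus(F\times B)$, and suppose that the number $\nu$ of solutions exceeds $K^2/X$. As $\nu\leq|S||S_2|$, we get $|S|\geq K/X^2$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\nu^4\leq|S_3|^2\,\mathcal E(S)\,\mathcal E(S_2)\leq(XK)^5\,\mathcal E(S).
\end{align*}
So $\mathcal E(S)\geq K^3/X^9\geq|S|^3/X^{12}$. By Theorem~\ref{thm:bsg} there is $S'\subseteq S$ with $|S'|\geq K/X^{C_1}$ and $|S'+S'|\leq X^{C_1}|S'|$. By Theorem~\ref{thm:pl}, the set $\Sigma=\{s+ps':s,s'\in S'\}$ has at most $X^{(p+1)C_1}|S'|$ elements.

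On the other hand, the elements of $S'$ have at least $X^{C-1-C_1}$ distinct second coordinates, by the definition of $B$. Since $p(d,a)=(0,pa)$, the elements $ps'$ take at least $X^{C-2-C_1}$ values, all with first coordinate $0$. The elements of $S'$ have at least $|S'|/X$ distinct first coordinates. Thus $|\Sigma|\geq X^{C-3-C_1}|S'|=X^{(p+1)C_1+1}|S'|$, a contradiction.
\end{proof}

\section{The graph $G_n$}

From now on until the end of Section~\ref{sec:small}, the prime $p$ is fixed and $n$ is large. Implicit constants depend only on $p$. Let $F$ be the field with $K=p^n$ elements. Let $Q$ be the smallest power of $2$ with $Q^3\geq40\ln K$, and put
\begin{align*}
q=\lceil n^{1/16}(\ln n)^2\rceil,\quad R=Q^2,\quad N=2^R,\quad m=\Big\lceil\frac{16K\ln n}{q}\Big\rceil,\quad D=\Big\lceil\frac{K}{n^5}\Big\rceil,\quad\delta=2^{-q}.
\end{align*}
Then $m\leq K$, and
\begin{align}\label{eq:par}
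Q^3=\Theta(n),\qquad q^5\ln n=o(Q),\qquad N^q=K^{o(1)}.
\end{align}

Choose $M_0\subseteq\F_Q$ with $|M_0|=q$. The $qQ$ elements of $M=M_0\times\F_Q$ are called {\em positions}. A {\em type} is the graph, over $M_0$, of a polynomial of degree at most $2$ over $\F_Q$. Let $\cT$ be the set of the $Q^3$ types. The following properties are immediate.

\begin{itemize}
\item[(T1)] Each type has $q$ positions, and two distinct types share at most two positions.
\item[(T2)] Each position lies in $Q^2$ types, and two distinct positions lie in at most $Q$ common types.
\item[(T3)] $\cT$ is the disjoint union of $Q^2$ {\em parallel classes}, each consisting of $Q$ pairwise disjoint types.
\end{itemize}

Identify $M$ with a subset of $\F_N$, and let $\cA$ be the set of polynomials over $\F_N$ of degree at most $q$. For $A\in\cA$, let $\tau(A)$ be the coefficient of degree $q$, regarded as a vector in $\{0,1\}^R$. For each type $I$, the map $A\mapsto(A|_I,\tau(A))$ is a bijection from $\cA$ to $\F_N^I\times\{0,1\}^R$.

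Fix a position $i_0$ and a set $\Lambda\subseteq F$ of size $m$. The graph $G_n$ has two kinds of vertices. The {\em outer vertices} are the triples $(i,a,\lambda)\in M\times\F_N\times\Lambda$. We call $i$ the position of such a vertex, and write $W_{i,a}=\{(i,a,\lambda):\lambda\in\Lambda\}$. The {\em inner vertices} are the quadruples
\begin{align*}
v=(b,A,y,\kappa),\qquad b\in F^M,\quad A\in\cA,\quad y\in F^M\text{ with }y_{i_0}=0,\quad\kappa\in\{1,\dots,R\}^{\cT}.
\end{align*}
The inner vertices with a given $b$ form a {\em copy}. No two outer vertices are adjacent. The outer neighbors of $v$ are the vertices of the sets $W_{i,A(i)}$, $i\in M$.

It remains to define the {\em inner edges}, which join two inner vertices. For a type $I$, the {\em line} $\ell_I(v)$ consists of all inner vertices which agree with $v$ in
\begin{align*}
b,\qquad A|_I,\qquad\kappa_I,\qquad\text{and all differences }y_i-y_j\text{ with }i,j\in I.
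\end{align*}
The {\em side} of $v$ in this line is the bit $\tau(A)_{\kappa_I}$. All lines have the same size, say $2s$, and each side has $s$ vertices. Note that $s\geq K$ and $\ln s=o(n^{3/2})$. On each line we place a copy of the following bipartite graph $H$, respecting the sides.

\begin{lemma}\label{lem:H}
Put $\varepsilon=8\ln K/D$. There is a simple bipartite graph $H$, with two sides of size $s$ and maximum degree at most $D$, such that

(a) any two sets of size at least $\varepsilon s$ on opposite sides are joined by an edge, and

(b) each set $U$ of at most $2\delta s$ vertices spans at most $2\delta D|U|$ edges.
\end{lemma}

\begin{proof}
Take each possible edge independently with probability $D/2s$. The degree bound fails with probability at most $2se^{-D/6}$. With $j=\lceil\varepsilon s\rceil$, property (a) fails with probability at most $(es/j)^{2j}e^{-j^2D/2s}\leq K^{2j}K^{-4j}$. A set of $j\leq2\delta s$ vertices spans at most $j\delta D/4$ edges on average, so (b) fails with probability at most $\sum_{j\geq1}(2s)^je^{-2\delta Dj}$. Since $\delta D=K^{1-o(1)}$, all three bounds tend to $0$.
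\end{proof}

This defines $G_n$. It has at most $\exp(n^{3/2})$ vertices and edges. Each inner vertex has $qQm$ outer neighbors and at most $Q^3D$ inner neighbors.

Every vertex of a line $\ell$ of type $I$ is adjacent to the $qm$ vertices of the sets $W_{i,A(i)}$, $i\in I$. We call these the {\em outer vertices of $\ell$}. The ends of an edge of $\ell$ have different values of $\tau$, so their polynomials are distinct and agree in no position outside $I$. Hence the ends lie in no other common line, and their common outer neighbors are exactly the outer vertices of $\ell$. In particular, $G_n$ is simple.

A set of edges of a line $\ell$ is {\em thin} if it has at most $\delta^2D|\ell|$ elements, or if each component of the graph it forms has at most $\delta|\ell|$ vertices.

\begin{lemma}\label{lem:thin}
A thin set of edges has an orientation with all outdegrees at most $4\delta D$.
\end{lemma}

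\begin{proof}
We claim that each vertex set $U$ spans at most $2\delta D|U|$ edges of the thin set. For a thin set of the first kind, this follows from Lemma~\ref{lem:H}(b) if $|U|\leq\delta|\ell|$, and is trivial otherwise. For the second kind, apply Lemma~\ref{lem:H}(b) in each component. So we can delete the vertices one at a time, each having degree at most $4\delta D$ when deleted. Direct each edge away from the end which is deleted first.
\end{proof}

\section{$G_n$ is not colorable by the large group}

\begin{theorem}\label{thm:not}
$G_n$ is not $\Z_p^n$-colorable.
\end{theorem}

\begin{proof}
We use the additive group of $F$. Direct the edge between $v=(b,A,y,\kappa)$ and $w=(i,A(i),\lambda)$ towards $w$, and put $\varphi(vw)=y_i+\lambda b_i$. Direct the inner edges arbitrarily. If an edge goes from $u$ to $v$ in a line of type $I$, put $\varphi(uv)=y_i^u-y_i^v$, where $y^u,y^v$ are the third coordinates of $u,v$ and $i\in I$. This value does not depend on $i$.

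Suppose that $c$ is a $\varphi$-coloring. Let $z(v)\in F^M$ be obtained from $y$ by adding $c(v)$ to every entry, and put
\begin{align*}
E(i,a,\beta)=\{c(i,a,\lambda)-\lambda\beta:\lambda\in\Lambda\}.
\end{align*}
The coloring conditions say that $z(v)_i\notin E(i,A(i),b_i)$ for all $i\in M$, and that $z(u)|_I\neq z(v)|_I$ for each edge $uv$ in a line of type $I$.

\vspace*{3mm}

\textbf{Step 1:} We choose a copy. Any two of the $m$ elements listed in $E(i,a,\beta)$ coincide for exactly one $\beta\in F$. So the average of $|E(i,a,\beta)|$ over $\beta$ is at least $m-\binom m2/K\geq m/2$. For each $i$, choose $b_i$ such that the average of $|E(i,a,b_i)|$ over $a\in\F_N$ is at least $m/2$. We consider only the copy with this $b$.

Let $\ell$ be a line of type $I$. A {\em shade} of $\ell$ is one of the $K$ vectors $z\in F^I$ having the differences $z_i-z_j$ prescribed by $\ell$. It is {\em admissible} if $z_i\notin E(i,A(i),b_i)$ for all $i\in I$. Each $v\in\ell$ has the admissible shade $z(v)|_I$. For a uniformly random line of type $I$ and a uniformly random shade of it, the pairs $(A(i),z_i)$, $i\in I$, are independent and uniform. Hence the average number of admissible shades of a line of type $I$ is at most
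\begin{align}\label{eq:shades}
K\Big(1-\frac m{2K}\Big)^q\leq Kn^{-8}.
\end{align}

\textbf{Step 2:} We show that the shade usually determines the side. By Lemma~\ref{lem:H}(a), for each line and each of its shades, some side contains fewer than $\varepsilon s$ vertices of that shade. Choose such a side, and assign the shade to the opposite side. A line of type $I$ together with a shade is specified by $r=\kappa_I$, by $A|_I$, and by a vector in $F^I$. So we have defined functions
\begin{align*}
T_{I,r}:\F_N^I\times F^I\to\{0,1\},\qquad I\in\cT,\quad1\leq r\leq R.
\end{align*}
Call $v$ {\em faithful} if $T_{I,\kappa_I}(A|_I,z(v)|_I)=\tau(A)_{\kappa_I}$ for every type $I$. In each line, fewer than $\varepsilon s$ vertices per admissible shade violate the equation for that line. By (\ref{eq:shades}), the proportion of unfaithful vertices in the copy is at most $Q^3\varepsilon Kn^{-8}=O(1/n)$.

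\vspace*{3mm}

\textbf{Step 3:} We show that few vertices are faithful. For $A\in\cA$ and $z\in F^M$, let $\alpha_I(A,z)$ be the proportion of those $r\in\{1,\dots,R\}$ for which $T_{I,r}(A|_I,z|_I)=\tau(A)_r$. If $A$ is uniform, then $\tau(A)$ is uniform and independent of $A|_I$. So for fixed $z$ and $I$, we have $\alpha_I(A,z)\geq3/4$ with probability at most $e^{-R/8}$. Call $A$ {\em typical} if, for uniform $z\in F^M$,
\begin{align*}
\Pr_z[\alpha_I(A,z)\geq3/4]\leq e^{-R/10}\qquad\text{for every type }I.
\end{align*}
By Markov's inequality, the proportion of polynomials which are not typical is at most $Q^3e^{-R/40}=o(1)$.

Fix a typical $A$. For the types $I$ of a parallel class, the variables $\alpha_I(A,z)$ depend on disjoint sets of entries of $z$, so they are independent. The probability that at least half of them are at least $3/4$ is at most $2^Qe^{-RQ/20}$. If this happens in no parallel class, then $\prod_I\alpha_I(A,z)\leq(3/4)^{Q^3/2}$.

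Now let $y$ and $\kappa$ be uniform. The vector $z(v)$ is one of the $K$ vectors obtained from $y$ by adding a constant, and a random one of these is uniform in $F^M$. The entries of $\kappa$ are independent. So $v$ is faithful with probability at most
\begin{align*}
K\cdot\mathbb E_z\prod_{I\in\cT}\alpha_I(A,z)\leq K\Big(Q^22^Qe^{-Q^3/20}+(3/4)^{Q^3/2}\Big)=o(1),
\end{align*}
since $Q^3\geq40\ln K$. Thus the proportion of faithful vertices is $o(1)$, contradicting Step 2.
\end{proof}

\section{Forbidden values in a group of small $p$-rank}\label{sec:structure}

In this section and the next, $\Gamma$ is a group of order $k$ and of $p$-rank at most $n^{2/3}$, where
\begin{align}\label{eq:k}
K/n^{1/16}\leq k\leq Kn.
\end{align}
We fix $\varphi:E(G_n)\to\Gamma$, with the edges directed as before. For an inner vertex $v$ and outer neighbors $w,w'$ of $v$, write
\begin{align*}
\psi_w(v)=\varphi(vw),\qquad f_{ww'}(v)=\psi_w(v)-\psi_{w'}(v).
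\end{align*}

Let $uv$ be an inner edge directed from $u$ to $v$. We say that the color $x$ of $u$ and the color $x+\varphi(uv)$ of $v$ {\em conflict}. A common outer neighbor $w$ is {\em aligned} with $uv$ if $\psi_w(u)=\varphi(uv)+\psi_w(v)$. This means that conflicting colors of $u$ and $v$ forbid the same color at $w$. If both $w$ and $w'$ are aligned with $uv$, then $f_{ww'}(u)=f_{ww'}(v)$.

Let $a(uv)$ be the number of outer vertices aligned with $uv$. The edge is {\em heavy} if $a(uv)\geq k$, and {\em light} otherwise. By (\ref{eq:k}),
\begin{align}\label{eq:amp}
a(uv)/k\leq qm/k\leq17n^{1/16}\ln n=o(q).
\end{align}
So a heavy edge is aligned with a proportion at least $200/q$ of the $qm$ outer vertices of its line.

Choose $n^2$ vertices independently and uniformly from each set $W_{i,a}$, and call them {\em pivots}. They are distinct with probability $1-o(1)$. A heavy edge is aligned with at least $200n^2$ pivots on average, and with fewer than $100n^2$ with probability at most $e^{-25n^2}$. We may therefore fix distinct pivots such that
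\begin{align}\label{eq:piv}
\text{every heavy edge is aligned with at least $100n^2$ pivots.}
\end{align}
Each inner vertex is adjacent to $P=qQn^2$ pivots. The {\em pivots of a line} are the pivots among its outer vertices.

Let $w,w'$ be pivots of a line $\ell$. A value of $f_{ww'}$ is {\em popular in $\ell$} if it is taken by at least $\delta|\ell|$ vertices of $\ell$. There are at most $1/\delta$ such values. The pair $(w,w')$ is {\em popular at $v$ in $\ell$} if $v\in\ell$ and $f_{ww'}(v)$ is popular in $\ell$. It is {\em stable at $v$} if $w,w'$ have different positions and the pair is popular at $v$ in at least two lines. A triple $(w_1,w_2,w_3)$ is stable at $v$ if $(w_1,w_2)$, $(w_2,w_3)$ and $(w_3,w_1)$ are.

For the rest of this section we fix a copy $Y$.

\begin{lemma}\label{lem:stable}
There are sets $B\subseteq\Gamma$ and $U_0\subseteq Y$, with $|B|\leq N^{O(q)}$ and $|U_0|\leq N^{-2q}|Y|$, such that $f_{w_1w_2}(v)\in B$ whenever $v\in Y\setminus U_0$ and $(w_1,w_2,w_3)$ is stable at $v$.
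\end{lemma}

\begin{proof}
Fix $A\in\cA$, and let $v$ be a uniformly random vertex of $Y$ with polynomial $A$. The $P$ pivots adjacent to $v$ depend only on $A$. Let $w,w'$ be two of them, with positions $i\neq i'$.

For a type $I$ containing $i$ and $i'$, and for $(d,a)\in F\times\Gamma$, let $\gamma_I(d,a)$ be the probability that $a$ is a popular value of $f_{ww'}$ in $\ell_I(v)$, given that $y_i-y_{i'}=d$. Then $\sum_a\gamma_I(d,a)\leq1/\delta$. Put
\begin{align*}
S_{ww'}=\{(d,a):\gamma_I(d,a)\geq N^{-3q}\text{ for some }I\}.
\end{align*}
By (T2), at most $QN^{3q}/\delta\leq N^{6q}$ elements of $S_{ww'}$ have any given first coordinate.

Two distinct types $I,I'$ containing $i$ and $i'$ have no other common position, by (T1). Hence the lines $\ell_I(v)$ and $\ell_{I'}(v)$ are independent, given that $y_i-y_{i'}=d$. It follows that the event
\begin{align}\label{eq:bad1}
(w,w')\text{ is stable at }v\text{, and }(y_i-y_{i'},f_{ww'}(v))\notin S_{ww'}
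\end{align}
has probability at most
\begin{align*}
\max_d\ \sum_{I\neq I'}\ \sum_{a:\,(d,a)\notin S_{ww'}}\gamma_I(d,a)\gamma_{I'}(d,a)\leq Q^2N^{-3q}/\delta.
\end{align*}

Next let $w_1,w_2,w_3$ be pivots adjacent to $v$, with distinct positions $i_1,i_2,i_3$. Apply Lemma~\ref{lem:sum} with $X=N^{6q}$ to $S_{w_1w_2},S_{w_2w_3},S_{w_3w_1}$. This is allowed since $p^{n^{2/3}}\leq X$. Let $B'$ be the resulting set. The three elements
\begin{align*}
(y_{i_1}-y_{i_2},f_{w_1w_2}(v)),\qquad(y_{i_2}-y_{i_3},f_{w_2w_3}(v)),\qquad(y_{i_3}-y_{i_1},f_{w_3w_1}(v))
\end{align*}
have sum $0$, and $(y_{i_1}-y_{i_2},y_{i_2}-y_{i_3})$ is uniform in $F^2$. So the event
\begin{align}\label{eq:bad2}
\text{these elements lie in }S_{w_1w_2},S_{w_2w_3},S_{w_3w_1}\text{ respectively, and }f_{w_1w_2}(v)\notin B'
\end{align}
has probability at most $N^{-6q}$.

Let $B$ be the union of the sets $B'$ over all $A$ and all triples. Then $|B|\leq N^{q+1}P^3N^{6Cq}$. Let $U_0$ consist of the vertices for which some event (\ref{eq:bad1}) or (\ref{eq:bad2}) occurs. Its proportion in $Y$ is at most $P^2Q^2N^{-3q}/\delta+P^3N^{-6q}\leq N^{-2q}$.
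\end{proof}

Put $J=q^3Q^2\lceil\ln n\rceil$. The next lemma shows that, outside $U_0$, a few pivots account for all but $J$ of the lines through a vertex.

\begin{lemma}\label{lem:centers}
For each $v\in Y\setminus U_0$ there are a set $\mathcal C(v)$ of at most $Q/(q\ln n)$ pivots adjacent to $v$, and a set $\cJ(v)$ of at most $J$ types, with the following property. Let $I\notin\cJ(v)$, and let $Z$ be a set of $100n^2$ pivots of $\ell_I(v)$, all pairs of which are popular at $v$ in $\ell_I(v)$. Then $f_{w^*w}(v)\in B$ for some $w^*\in\mathcal C(v)$ and $w\in Z$.
\end{lemma}

\begin{proof}
Put $t=100n^2$. We build $\mathcal C(v)$ greedily, starting with the empty set. Call a pivot $w$ {\em covered} if $f_{w^*w}(v)\in B$ for some $w^*$ already chosen. Call a type $I$ {\em open} if there is a set $Z_I$ of $t$ uncovered pivots of $\ell_I(v)$, all pairs of which are popular at $v$ in $\ell_I(v)$. When at most $J$ types are open, we stop and let $\cJ(v)$ be the set of open types.

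Otherwise, select $J$ open types with their sets $Z_I$. Of the $t^2$ ordered pairs in $Z_I\times Z_I$, at most $tn^2=t^2/100$ consist of pivots with the same position. A pair with different positions which is not stable at $v$ lies in at most one of the sets $Z_I\times Z_I$. So the number of selected types with more than $t^2/100$ such pairs is at most $100P^2/t^2=q^2Q^2/100\leq J/2$.

For each of the remaining selected types, at least $98\%$ of the ordered pairs in $Z_I$ are stable, and hence at least $94\%$ of the ordered triples are stable. By Lemma~\ref{lem:stable}, at least $t^2/2$ pairs $(w^*,w)\in Z_I\times Z_I$ have different positions and satisfy $f_{w^*w}(v)\in B$. By (T2), each such pair arises from at most $Q$ types. So there are at least $Jt^2/(4Q)$ such pairs altogether, and some $w^*$ covers at least $Jt^2/(4QP)$ uncovered pivots. Add it to $\mathcal C(v)$.

As there are only $P$ pivots to cover, the number of steps is at most
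\begin{align*}
\frac{4QP^2}{Jt^2}\leq\frac{q^2Q^3}{J}\leq\frac Q{q\ln n}.&\qedhere
\end{align*}
\end{proof}

For $v\in U_0$ we put $\mathcal C(v)=\emptyset$, and we define $\cJ(v)$ by the following lemma.

\begin{lemma}\label{lem:peel}
Each $v\in U_0$ can be given a set $\cJ(v)$ of at most $J$ types such that, for every type $I$, each line $\ell$ of type $I$ in $Y$ contains at most $\delta^2|\ell|$ vertices $v\in U_0$ with $I\notin\cJ(v)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform probability measure on $Y$, and let $U$ be a nonempty subset of $U_0$. Call a line $\ell$ {\em dense} if $|\ell\cap U|>\delta^2|\ell|$. We claim that some vertex of $U$ lies in at most $J$ dense lines.

Suppose not. A type meets at most $qQ^2\leq J$ types, so every vertex of $U$ lies in two dense lines of disjoint types. The dense lines of a given type have total measure at most $\mu(U)/\delta^2$. If $\ell,\ell'$ have disjoint types, then
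\begin{align*}
\mu(\ell\cap\ell')\leq N^q\mu(\ell)\mu(\ell').
\end{align*}
Indeed, the conditions which $\ell$ and $\ell'$ impose on $(y,\kappa)$ are independent, and each of the two conditions on $A$ has probability $N^{-q}$. Therefore $\mu(U)\leq Q^6N^q\delta^{-4}\mu(U)^2$. This is impossible, because $\mu(U)\leq N^{-2q}$ and $Q^6\delta^{-4}<N^q$.

Starting with $U=U_0$, repeatedly take a vertex $v$ as in the claim, let $\cJ(v)$ be the set of types of the dense lines through $v$, and delete $v$ from $U$. Given a line $\ell$ of type $I$, consider the first deleted vertex $v\in\ell$ with $I\notin\cJ(v)$, if there is one. At that moment $\ell$ is not dense, and $\ell\cap U$ contains every vertex which is to be counted.
\end{proof}

\section{$G_n$ is colorable by the small groups}\label{sec:small}

\begin{theorem}\label{thm:yes}
$G_n$ is $\Gamma$-colorable if $|\Gamma|\geq K/n^{1/16}$ and $\Gamma$ has $p$-rank at most $n^{2/3}$.
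\end{theorem}

\begin{proof}
Each inner vertex has degree less than $Kn$. If $|\Gamma|>Kn$, color the outer vertices arbitrarily and then the inner vertices greedily. So we assume (\ref{eq:k}) and use the notation of Section~\ref{sec:structure}. The sets $B$, $U_0$, $\mathcal C(v)$ and $\cJ(v)$ are chosen separately in each copy.

Here is the idea. We color the outer vertices at random, which leaves a list of colors at each inner vertex. The inner degrees are so small that independent lists would suffice, but the lists at the ends of a heavy edge are strongly correlated. We therefore shrink the lists until almost no heavy edge has a conflict. This is done in two ways. Colors can be reserved for one side of a line, which $v$ can afford for the lines with types in $\cJ(v)$, but not for all lines. Colors can also be reserved for one value of $\tau$. This is more expensive, but $v$ needs it only for the few pivots in $\mathcal C(v)$.

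\vspace*{3mm}

\textbf{Step 1: The residual edges.}
Let $\ell$ be a line of type $I$. Choose $q^2$ of its outer vertices independently and uniformly. A given heavy edge of $\ell$ is aligned with none of them with probability at most $(1-200/q)^{q^2}\leq\delta^2$. So we can fix a set $W_\ell$ of at most $q^2$ outer vertices of $\ell$ such that at most $\delta^2D|\ell|$ heavy edges of $\ell$ are aligned with no vertex of $W_\ell$.

Call a heavy edge $uv$ of $\ell$ {\em residual} if at least one of the following holds.
\begin{itemize}
\item[(R1)] It is aligned with no vertex of $W_\ell$.
\item[(R2)] It has an end, say $u$, with $u\in U_0$ and $I\notin\cJ(u)$.
\item[(R3)] It is aligned with pivots $w,w'$ for which $f_{ww'}(u)=f_{ww'}(v)$ is not popular in $\ell$.
\end{itemize}
The edges in (R1) form a thin set. So do those in (R2), by Lemma~\ref{lem:peel}. For each pair $(w,w')$, the edges in (R3) also form a thin set, since $f_{ww'}$ has a constant, unpopular value on each component. By Lemma~\ref{lem:thin}, the residual edges of $\ell$ have an orientation with outdegrees at most $4\delta D(P^2+2)$.

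Together with an arbitrary orientation of the light edges, this defines the {\em out-neighbors} of an inner vertex. This auxiliary orientation has no effect on which colors conflict.

\vspace*{3mm}

\textbf{Step 2: The lists.}
We make the following random choices, all independently.
\begin{itemize}
\item Each outer vertex $w$ receives a uniform color $c(w)\in\Gamma$.
\item In each copy, each pair $(\sigma,z)\in\{0,1\}^R\times\Gamma$ is {\em marked} with probability $\pi=1/(2NP(|B|+1))$.
\item For each line $\ell$, each $w\in W_\ell$ and each $z\in\Gamma$, we choose a uniform bit $\beta(\ell,w,z)$.
\end{itemize}
For an inner vertex $v$ with polynomial $A$, write $\tau(v)=\tau(A)$. The list $L_v$ consists of the colors $x\in\Gamma$ satisfying the four conditions below. The marks are those of the copy containing $v$.
\begin{itemize}
\item[(L1)] $c(w)\neq x+\psi_w(v)$ for each outer neighbor $w$ of $v$.
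\item[(L2)] $(\tau(v),x+\psi_{w^*}(v))$ is marked for each $w^*\in\mathcal C(v)$.
\item[(L3)] If $w$ is a pivot adjacent to $v$, $\sigma\neq\tau(v)$ and $z\in x+\psi_w(v)+B$, then $(\sigma,z)$ is not marked.
\item[(L4)] If $I\in\cJ(v)$, $\ell=\ell_I(v)$ and $w\in W_\ell$, then $\beta(\ell,w,x+\psi_w(v))$ is the side of $v$ in $\ell$.
\end{itemize}

We claim that, if $uv$ is heavy and not residual, then no color $x\in L_u$ conflicts with a color $x'\in L_v$. Suppose otherwise, and let $\ell$ be the line of $uv$ and $I$ its type. For each $w$ aligned with $uv$,
\begin{align}\label{eq:same}
x+\psi_w(u)=x'+\psi_w(v).
\end{align}
If $I\in\cJ(u)\cap\cJ(v)$, take an aligned $w\in W_\ell$, which exists since (R1) fails. By (\ref{eq:same}) and (L4), the vertices $u$ and $v$ are on the same side of $\ell$, which is false.

So we may assume that $I\notin\cJ(u)$. Then $u\notin U_0$, since (R2) fails. By (\ref{eq:piv}), the edge is aligned with $100n^2$ pivots. All pairs of these are popular at $u$ in $\ell$, since (R3) fails. Lemma~\ref{lem:centers} gives an aligned pivot $w$ and a pivot $w^*\in\mathcal C(u)$ with $\psi_{w^*}(u)\in\psi_w(u)+B$. By (L2), the pair $(\tau(u),z)$ with $z=x+\psi_{w^*}(u)$ is marked. By (\ref{eq:same}), $z\in x'+\psi_w(v)+B$. As $\tau(u)\neq\tau(v)$, this contradicts (L3) for $v$, and the claim is proved.

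\vspace*{3mm}

\textbf{Step 3: Sizes and correlations of the lists.}
The probability $\rho_v$ that $x\in L_v$ does not depend on $x$. The four conditions concern disjoint sets of random variables, and (L3) has probability at least $1/2$. Hence
\begin{align*}
\rho_v\geq(1-1/k)^{qQm}\cdot\pi^{Q/(q\ln n)}\cdot\tfrac12\cdot2^{-Jq^2}.
\end{align*}
The first factor is at least $4^{-qQm/k}\geq4^{-qQ}$, by (\ref{eq:amp}). Since $\pi\geq N^{-O(q)}$, the second is at least $2^{-O(Q^3/\ln n)}$. Also $Jq^2=o(n)$ by (\ref{eq:par}). Thus
\begin{align}\label{eq:rho}
\rho_v\geq K^{-o(1)}.
\end{align}

Now let $uv$ be any inner edge, and let $x,x'$ be conflicting colors of $u,v$. We compare the probability that both $x\in L_u$ and $x'\in L_v$ with $\rho_u\rho_v$.

For (L1), an aligned common neighbor contributes a factor $1-1/k$, and any other common outer neighbor contributes $1-2/k\leq(1-1/k)^2$. So the joint probability exceeds the product by a factor at most $(1-1/k)^{-a(uv)}\leq4^{a(uv)/k}$. The two conditions (L2) are independent, because $\tau(u)\neq\tau(v)$. Ignoring the two conditions (L3) loses a factor at most $4$. Finally, $u$ and $v$ lie in only one common line, and on opposite sides of it. So the two conditions (L4) are either independent or incompatible. Altogether,
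\begin{align}\label{eq:joint}
\Pr[x\in L_u\text{ and }x'\in L_v]\leq4\cdot4^{a(uv)/k}\rho_u\rho_v.
\end{align}

Let $X_{uv}$ be the number of conflicting pairs in $L_u\times L_v$. Each of $|L_v|$ and $X_{uv}$ depends on at most $2qQm+Nk+2Jq^2k\leq K^{1+o(1)}$ of the independent choices. Changing one outer color or one bit changes it by at most $2$, and changing one mark changes it by at most $2P(|B|+1)=K^{o(1)}$. By McDiarmid's inequality, it deviates from its mean by more than $K^{2/3}$ with probability at most $\exp(-K^{1/3-o(1)})$.

Since $G_n$ has at most $\exp(n^{3/2})$ vertices and edges, we can fix an outcome in which no such deviation occurs. By (\ref{eq:k}) and (\ref{eq:rho}), we have $k\rho_u\rho_v=K^{1-o(1)}$. So (\ref{eq:joint}) gives, for all inner vertices $v$ and inner edges $uv$,
\begin{align*}
|L_v|\geq k\rho_v/2=K^{1-o(1)},\qquad\omega(uv):=\frac{X_{uv}}{|L_u||L_v|}\leq\frac{32\cdot4^{a(uv)/k}}k.
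\end{align*}
For a light edge this is at most $128/k$. For a residual edge it is at most $2^{o(q)}/k$, by (\ref{eq:amp}). As $\delta=2^{-q}$ and $P=2^{o(q)}$, the sum of $\omega(uv)$ over the out-neighbors $u$ of a given vertex $v$ is at most
\begin{align}\label{eq:weight}
\frac{Q^3D}k\Big(128+4\delta(P^2+2)2^{o(q)}\Big)=O(n^{-4+1/16})\leq n^{-3}.
\end{align}

\textbf{Step 4: The coloring.}
Each inner vertex $v$ picks $n^2$ {\em candidates} from $L_v$, independently and uniformly. A color in $L_v$ is {\em blocked} if it conflicts with a candidate of an out-neighbor of $v$.

Each candidate of an out-neighbor $u$ blocks at most one color of $L_v$, and does so with probability $X_{uv}/|L_u|=\omega(uv)|L_v|$. Thus the number of blocked colors is at most a sum of independent $\{0,1\}$-variables whose mean is at most $|L_v|/n$, by (\ref{eq:weight}). The probability that at least half of $L_v$ is blocked is at most $e^{-|L_v|/2}$. The candidates of $v$ are independent of those of its out-neighbors. So all of them are blocked with probability at most $e^{-|L_v|/2}+2^{-n^2}$.

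As there are at most $\exp(n^{3/2})$ vertices, with positive probability every inner vertex $v$ has a candidate which is not blocked. Let $c(v)$ be such a candidate. The edges to outer vertices are satisfied by (L1). The light edges and the residual edges are satisfied because no $c(v)$ is blocked. All other edges are satisfied by the claim in Step 2. Hence $c$ is a $\varphi$-coloring.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Cyclic groups}

Langhede and Thomassen \cite{lt} showed that $\Z_3$-colorable graphs are $\Z_5$-colorable. The next theorem extends this, and shows that the two groups in Theorem~\ref{thm:main} cannot both be cyclic. Here multiple edges are allowed. The iteration in the proof is a familiar device for bounding the covering radius of a lattice; see Guruswami, Micciancio and Regev \cite{gmr}.

\begin{theorem}\label{thm:cyclic}
If $k\geq2$ and $G$ is $\Z_k$-colorable, then $G$ is $\Z_r$-colorable for every $r\geq2k-2$.
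\end{theorem}

\begin{proof}
Call a real number $\lambda\geq0$ {\em feasible} if, for every $\theta:E(G)\to\R$, there is $c:V(G)\to\R$ such that
\begin{align*}
c(v)-c(u)-\theta(uv)\in[0,\lambda]+\Z\qquad\text{for each directed edge }uv.
\end{align*}
Clearly $1$ is feasible. We show that, if $\lambda$ is feasible, then so is $(k-2+\lambda)/k$.

Given $\theta$, choose $c'$ and integers $j(uv)$ with $c'(v)-c'(u)-k\theta(uv)\in j(uv)+[0,\lambda]$. Since $G$ is $\Z_k$-colorable, there is $c'':V(G)\to\Z$ with $c''(v)-c''(u)+j(uv)\not\equiv-1\pmod k$ on each edge. Then $c=(c'+c'')/k$ satisfies
\begin{align*}
k\big(c(v)-c(u)-\theta(uv)\big)\in\{0,\dots,k-2\}+[0,\lambda]+k\Z,
\end{align*}
as required.

Iterating gives feasible numbers converging to $1-1/(k-1)$. This limit is feasible by compactness, since $c$ may be taken with values in $[0,1]$. Hence $1-2/r$ is feasible.

Given $\varphi:E(G)\to\Z$, take $\theta=(\varphi+1)/r$. We obtain $c$ with
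\begin{align*}
rc(v)-rc(u)-\varphi(uv)\in[1,r-1]+r\Z.
\end{align*}
Replacing each $rc(v)$ by $\lfloor rc(v)\rfloor$ changes the left side by less than $1$ and makes it an integer. So it stays in $[1,r-1]+r\Z$, and $\lfloor rc\rfloor$ is a $\varphi$-coloring modulo $r$.
\end{proof}

For an odd prime $k$, the bound $2k-2$ cannot be lowered to $2k-4$, as a variant of the example in \cite{lt} shows. Take a cycle of length $k$ and replace each edge by $k-2$ parallel edges. This graph is $\Z_k$-colorable by the Cauchy--Davenport theorem. It is not $\Z_{2k-4}$-colorable, since we can forbid all even differences between consecutive vertices.

\begin{corollary}
Every $\Z_3$-colorable graph is $\Z_4$-colorable.
\end{corollary}

Since $h(3)\leq5$ by \cite{lt}, the conjecture that $h(3)=3$ is now equivalent to a positive answer to the first problem below.

\begin{problem}
Is every $\Z_3$-colorable graph $\Z_2^2$-colorable?
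\end{problem}

We have not optimized the exponent $1/16$ in (\ref{eq:new}), and we do not know whether the upper bound in (\ref{eq:old}) has the correct order.

\begin{problem}
Is there a constant $\gamma<1$ such that $h(k)=O(k(\ln k)^\gamma)$?
\end{problem}

\end{document}
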